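# THE OPTIMAL MEMORY DECAY CONSTANT FOR STANDARDNESS OF STATIONARY PROCESSES

Claude

*Autonomous unpublished manuscript*

We consider a stationary process on a finite alphabet with complete connections and memory decay $(\gamma_p)$. We show that its filtration is standard when $\sum_\ell\prod_{p\le\ell}(1-\gamma_p/4)=\infty$, and that no smaller constant can replace $1/4$. Our counterexamples have $\gamma_p=O(1/p)$, so square summable memory decay does not imply standardness. We also give a criterion in mean with optimal constant, and a variational formula for the critical value of $\limsup p\gamma_p$, which lies between $4+\pi$ and $7.3$.

**1. Introduction and notation.** Let $(X_n:n\in\mathbb Z)$ be a stationary process with values in a finite set $A$, and let $\mathcal F^X=(\mathcal F^X_n:n\le0)$, where $\mathcal F^X_n=\sigma(X_m:m\le n)$.

DEFINITION 1. A filtration is *standard* if, up to isomorphism, it is immersed in the filtration of a sequence of independent uniform r.v.'s (see [6, 11]).

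Write $X[m;n]=(X_m,\dots,X_n)$, and let $\mu$ be the law of $X(-\infty;0]$ on the space of pasts $\Sigma=A^{-\mathbb N}$. The past $x$ followed by the word $z$ is denoted by $xz$. We fix a Borel version $g(i|x)$ of $\mathbb P(X_1=i\mid X(-\infty;0]=x)$. Iterating $g$ from $x$ gives a law $P_x$ for the future. Put $h(x,y)=\frac12\sum_i|g(i|x)-g(i|y)|$ and, when $g>0$,
$$\gamma_p=1-\inf\frac{g(i|xz)}{g(i|yz)},\qquad \delta_p=\sup h(xz,yz),$$
where $i\in A$, $x,y\in\Sigma$ and $z\in A^p$. Both sequences are nonincreasing, and $\delta_p\le\gamma_p$. The process has *complete connections* if $g>0$ and $\gamma_p\to0$. In that case $g$ is continuous and $g_*=\min g>0$. For $0<c\le1$, consider the condition
$$H(c):\qquad\sum_{\ell\ge0}\prod_{p=0}^{\ell}(1-c\gamma_p)=\infty .$$

Bressaud, Maass, Martínez and San Martín [1] proved that $H(1)$ implies standardness on two letters; see [4] for a related perfect simulation result. Ceillier [2] replaced $\gamma_p$ by $\delta_p$ in their condition. For larger alphabets, Ceillier and Leuridan [3] replaced it by $2\delta_p/(1+\delta_p)$. These two results do not require $g>0$. The papers [2, 3] also prove standardness when certain average influences are summable and a positivity condition holds. For nonstandard stationary filtrations, see [7, 8].

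Our main result is that, under complete connections, **$H(c)$ guarantees standardness if and only if $c\ge1/4$**. Sufficiency is Theorem 4 of Section 3, and necessity is Theorem 8 of Section 4. The proofs in [1, 2, 3] follow one pair of trajectories. We follow many, and use that their transition probabilities cannot all be far from each other. A zero–one law, proved in Section 2, turns the success of some pair into standardness.

Section 5 gives a criterion that allows logarithmically divergent average influences. Section 6 treats the assumption $\gamma_p\le c/p$ for large $p$. On two letters, [1] reaches $c=1$ and [2] reaches $c=2$. We show that the true threshold is a constant $c_*$ with $7.14<c_*<7.3$.

Two elementary facts are used repeatedly. First, a nonincreasing positive sequence whose $n$th term is at least $1/n$ infinitely often is not summable. Second, let $G$ be a bounded r.v., let $G'$ be a conditionally independent copy of it given a $\sigma$-field $\mathcal H$, and let $F(t)=\mathbb P(G\le t|\mathcal H)$. Then
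$$D(G|\mathcal H):=\mathbb E|G-G'|=2\int\mathbb E\big[F(t)(1-F(t))\big]\,dt.\tag{1}$$
By Jensen's inequality, $D(G|\mathcal H)$ decreases when $\mathcal H$ increases. The letter $C$ denotes constants that may change from line to line.

**2. A consequence of nonstandardness.** In this section $g$ need not be positive or continuous.

By a *joining* we mean a family $X^1,\dots,X^M$ of copies of $X$, adapted to a filtration $\mathcal G$, such that
$$\mathbb P(X^j_{n+1}=i\mid\mathcal G_n)=g(i|X^j(-\infty;n])\quad\text{for all }i,j,n,$$
and whose pasts up to some deterministic time are independent. Let $s_K$ be the supremum, over joinings, of $\mathbb P(X^1[1-K;0]=X^2[1-K;0])$. By stationarity, any window of length $K$ gives the same number. Let $s_\infty$ be the decreasing limit of $s_K$.

An essentially separable filtration is standard if and only if it is I-cosy ([6], Corollary 5). Every finite-valued $\mathcal F^X_0$-measurable r.v. can be approximated by functions of finite windows, so here this theorem reads
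$$\mathcal F^X\text{ is standard}\iff s_\infty=1.\tag{2}$$

For $z\in A^n$, put
$$W_{x,y}(z)=\prod_{k=1}^n\min\{g(z_k|xz[1;k-1]),\,g(z_k|yz[1;k-1])\},$$
$$S_n(x,y)=\sum_{z\in A^n}W_{x,y}(z),\qquad\tau(x,y)=\sum_{n\ge0}S_n(x,y).$$
In any joining, two copies with current pasts $x,y$ agree during the next $n$ steps with conditional probability at most $S_n(x,y)$. Equality holds for the *greedy* coupling, which uses a maximal coupling at each step. Note that
$$S_{n+1}(x,y)=\sum_{z\in A^n}W_{x,y}(z)\,(1-h(xz,yz)).\tag{3}$$

LEMMA 2. *If the tail $\mathcal F^X_{-\infty}$ is trivial, then $s_\infty\in\{0,1\}$.*

PROOF. Fix $K$ and $\varepsilon>0$. Let $\phi_N(x)=(g(\cdot|xz):|z|<N)$, a point in a finite product of simplices. For $N\ge K$, let $V_N(x,y)$ be the largest probability that two futures, coupled letter by letter from $x$ and $y$, agree at times $N-K+1,\dots,N$.

This number is computed by backward induction through finite transport problems. The value of such a problem is continuous in its marginals and its cost, and optimal plans can be chosen measurably. Hence $V_N$ is a continuous function of $(\phi_N(x),\phi_N(y))$. Conditioning a nearly optimal joining at an early time, we find $N$ such that
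$$v:=\iint V_N\,d\mu\,d\mu\ge s_K-\varepsilon .$$

We need two estimates, both uniform over the couplings $\lambda$ of $\mu$ with itself. Let $V_{R,N}(x,y)$ be the expectation of $V_N$ after $x$ and $y$ have been extended independently for $R$ steps. For continuous $f$, stationarity and the reverse martingale theorem give
$$\mathbb E\big[f(\phi_N(X(-\infty;R]))\mid X(-\infty;0]=\cdot\,\big]\longrightarrow\int f\circ\phi_N\,d\mu\quad\text{in }L^1(\mu).$$
Now $V_N$ is a uniform limit of finite sums of products $f(\phi_N(x))f'(\phi_N(y))$. So we can fix $R$ such that
$$\int|V_{R,N}-v|\,d\lambda\le\varepsilon\quad\text{for all }\lambda .$$

Next, (3) gives $1-S_{R+N}(x,y)\le\sum_{|z|<R+N}h(xz,yz)$. Each function $x\mapsto g(i|xz)$ can be approximated in $L^1(\mu)$ by functions of finitely many letters. So, writing $E_L$ for the event that $x$ and $y$ share their last $L$ letters, we can fix $L$ such that
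$$\int_{E_L}(1-S_{R+N})\,d\lambda\le\varepsilon\quad\text{for all }\lambda .$$

Take a joining in which the pasts at time $0$ belong to $E_L$ with probability $q\ge s_\infty/2$, and redefine it after time $0$. On $E_L$, use the greedy coupling. Off $E_L$, run independently for $R$ steps and then use the coupling that attains $V_N$. Looking at the window that ends at time $R+N$, we get
$$s_K\ge(q-\varepsilon)+(1-q)(s_K-\varepsilon)-\varepsilon .$$
Thus $q(1-s_K)\le3\varepsilon$. It follows that $s_\infty(1-s_K)=0$ for every $K$. □

PROPOSITION 3. *Assume that $\mathcal F^X$ has trivial tail and is not standard. For every $M\ge2$ and $\varepsilon>0$, there are random pasts $x^1,\dots,x^M$, each with law $\mu$, such that*
$$\mathbb P\big(\tau(x^j,x^k)<\infty\text{ for all }j\ne k\big)\ge1-\varepsilon .$$

PROOF. By (2) and Lemma 2, we can choose $L$ with $\binom M2s_L\le\varepsilon/2$. We build a joining of $M$ copies, independent up to time $0$.

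At each time $t\in\{0,L,2L,\dots\}$ at which no earlier trial is running, we start a *trial*: a pair of copies is chosen uniformly at random, and is coupled greedily until its first disagreement. The trial is running at time $u\ge t$ if this pair agrees on $[t+1;u]$. All other transitions are conditionally independent.

Let $F_t$ be the event that a trial starts at $t$. Off $F_t$, some pair agrees on $[t-L+1;t]$, so $\mathbb P(F_t^c)\le\varepsilon/2$. Let $\bar S_n(t)$ be the average of $S_n$ over the pairs of pasts at time $t$. At most one trial is running at time $u$, so
$$\sum_{t\le u}\mathbb E\big[\mathbf 1_{F_t}\bar S_{u-t}(t)\big]\le1,$$
where $t$ ranges over the nonnegative multiples of $L$. Sum this over $0\le u<2JL$. Among the $J$ times $t<JL$, one must satisfy
$$\mathbb E\Big[\mathbf 1_{F_t}\sum_{n\le JL}\bar S_n(t)\Big]\le2L .$$
By Markov's inequality, the pasts at this time satisfy $\sum_{n\le JL}\bar S_n\le4L/\varepsilon$ with probability at least $1-\varepsilon$. Each of them has law $\mu$.

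It remains to let $J\to\infty$. The map $\phi(x)=(x,(\phi_N(x))_{N\ge1})$ takes values in a compact metrizable space, and $S_n$ is a continuous function of $(\phi(x),\phi(y))$. Take a weak limit point of the laws of $(\phi(x^1),\dots,\phi(x^M))$. Its marginals are all equal to the image of $\mu$, so it comes from a law on $\Sigma^M$ with marginals $\mu$. Each closed set $\{\sum_{n\le n_0}\bar S_n\le4L/\varepsilon\}$ has probability at least $1-\varepsilon$ under it. Hence so does their decreasing intersection. □

**3. Stationary processes satisfying $H(1/4)$ are standard.**

THEOREM 4. *Assume that $X$ has complete connections. If*
$$\liminf_{n\to\infty}\frac1{\log n}\sum_{p<n}\gamma_p\le4,\tag{4}$$
*then $\mathcal F^X$ is standard. In particular, $H(1/4)$ implies standardness.*

The last assertion follows from the first, because the products in $H(1/4)$ are $O(\ell^{-1-\varepsilon})$ for some $\varepsilon>0$ when (4) fails. We first check that the tail is trivial, using a block coupling in the manner of [9].

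LEMMA 5. *If $X$ has complete connections and the lower limit in (4) is finite, then $\mathcal F^X_{-\infty}$ is trivial.*

PROOF. If $x,y$ share their last $p$ letters, then
$$\sum_ig(i|x)\log\frac{g(i|x)}{g(i|y)}\le\sum_i\frac{(g(i|x)-g(i|y))^2}{g(i|y)}\le C\gamma_p^2.\tag{5}$$
Fix a block length $b$, and suppose that two pasts share their last $j$ blocks. By the chain rule and Pinsker's inequality, their next blocks can be coupled so as to differ with probability at most
$$d_j=\min\{1-g_*^b,\ C\sqrt b\,\gamma_{jb}\}.$$
Since $\sum_{1\le j\le n/b}d_j\le Cb^{-1/2}\sum_{p<n}\gamma_p$, a large $b$ gives $\prod_{j\le\ell}(1-d_j)\ge1/\ell$ infinitely often. The Markov chain that moves from $j$ to $0$ with probability $d_j$, and to $j+1$ otherwise, is therefore transient or null recurrent.

Since $(d_j)$ is nonincreasing, the number of consecutive agreeing blocks stochastically dominates this chain started at $0$, as in the proof of [1], Theorem 3. So this number tends to infinity in probability, uniformly in the two initial pasts. Hence $\mathbb P(E|\mathcal F^X_{-jb})\to\mathbb P(E)$ for every cylinder event $E\in\mathcal F^X_0$. □

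The constant $1/4$ comes from the next lemma. Its first part is the averaging argument behind Plotkin's bound for codes [10]. Its second part yields the equality case of (4). For a word $z$, let
$$\beta(z)=\sup_\nu\iint h(xz,yz)\,d\nu(x)\,d\nu(y),$$
where $\nu$ ranges over the probability measures on $\Sigma$. Put $\gamma'_p=\gamma_p/(1-\gamma_p)$.

LEMMA 6. *Assume complete connections. Then $\beta(z)\le\gamma'_p/4$ for all $z\in A^p$. Moreover, there are a word $w$ and $\eta>0$ such that $\beta(z)\le(1-\eta)\gamma'_p/4$ whenever $p$ is large and $z\in A^p$ ends with $w$.*

PROOF. Let $m_i=\min_xg(i|xz)$, and write $g(i|xz)=m_i(1+\gamma'_pY_i(x))$ with $Y_i\in[0,1]$. If $Y,Y'$ are independent, with the law induced by $\nu$, the double integral equals
$$\frac{\gamma_p'}2\sum_im_i\,\mathbb E|Y_i-Y'_i| .$$
We have $\sum_im_i\le1$. By (1), $\mathbb E|Y_i-Y_i'|\le1/2$, with equality only if $Y_i$ is uniform on $\{0,1\}$. This gives the first bound.

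By continuity, shrinking a cylinder finitely many times, we find a word $w$ with the following property. For each $E\subseteq A$, the function $x\mapsto g(E|xw)$ is either identically $1/2$ or bounded away from $1/2$. Call $E$ *balanced* in the first case. If $z$ ends with $w$, and $E$ is balanced or equal to $A$, then $\sum_{i\in E}m_iY_i$ is constant.

Suppose that the second assertion fails for this $w$. Take words $z$ of lengths tending to infinity, and measures $\nu$, for which $\gamma_p>0$ and $\sum_im_i\mathbb E|Y_i-Y_i'|\to1/2$. Along a subsequence, $m$ and the law of $Y$ converge. In the limit:

- $m$ is a positive probability vector, and each $Y_i$ is uniform on $\{0,1\}$;
- $m(E)=1/2$ only if $E$ is balanced;
- if $E$ is balanced or $E=A$, then $\sum_{i\in E}m_iY_i$ is a.s. constant, hence equal to $m(E)/2$.

Let $E$ be a value that the random set $\{i:Y_i=1\}$ takes with positive probability. The last property, applied to $A$, gives $m(E)=1/2$. So $E$ is balanced, and $\sum_{i\in E}m_iY_i=1/4$ a.s. But this sum equals $1/2$ with positive probability, a contradiction. □

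PROOF OF THEOREM 4. By Lemma 5 and Proposition 3, it suffices to find $M$ such that any $x^1,\dots,x^M\in\Sigma$ satisfy $\tau(x^j,x^k)=\infty$ for some $j\neq k$.

For $z\in A^p$, let $m(i|z)$ be the geometric mean of the $\binom M2$ numbers
$$\min\{g(i|x^jz),g(i|x^kz)\},\qquad j<k,$$
and put $\sigma(z)=\sum_im(i|z)\in[g_*,1]$. These numbers lie in $[g_*,1]$ and within $\gamma_p$ of each other. So their arithmetic mean exceeds $m(i|z)$ by at most $C\gamma_p^2$. Taking for $\nu$ the empirical measure of the $x^j$, we see that the arithmetic means add up, over $i$, to at least $1-\frac M{M-1}\beta(z)$. Therefore
$$\log\sigma(z)\ge-\frac M{M-1}\beta(z)-C\gamma_p^2 .$$

Let $Z_1,Z_2,\dots$ be random letters with transition probabilities $m(i|z)/\sigma(z)\ge g_*$. Let $\bar S_n$ be the average of $S_n(x^j,x^k)$ over $j<k$. The arithmetic–geometric mean inequality and Jensen's inequality give
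$$\bar S_n\ge\sum_{z\in A^n}\prod_{p<n}m(z_{p+1}|z[1;p])=\mathbb E\prod_{p<n}\sigma(Z[1;p])\ge\exp\sum_{p<n}\mathbb E\log\sigma(Z[1;p]).$$
For $p\ge|w|$, the word $Z[1;p]$ ends with $w$ with probability at least $g_*^{|w|}$. So Lemma 6 gives, for large $p$,
$$\mathbb E\beta(Z[1;p])\le(1-\eta g_*^{|w|})\gamma'_p/4 .$$
Choose $M$ with $\frac M{M-1}(1-\eta g_*^{|w|})<1$. Since $\gamma_p\to0$, there is $c<1/4$ such that
$$\bar S_n\ge C^{-1}\exp\Big(-c\sum_{p<n}\gamma_p\Big).$$
By (4), $\bar S_n\ge1/n$ infinitely often. Hence $\sum_n\bar S_n=\infty$. □

REMARK 7. We have $\gamma_p\le\delta_p/g_*$ and $\beta(z)\le\delta_p$. On two letters, $\beta(z)\le\delta_p/2$. The same proof therefore gives standardness when $\liminf(\log n)^{-1}\sum_{p<n}\delta_p$ is less than $1$, or less than $2$ on two letters. The pointwise conditions of [3] and [2] force this lower limit to be at most $1/2$ and $1$, respectively. Both are thus improved for processes with complete connections.

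**4. The constant $1/4$ is optimal.**

THEOREM 8. *For every $\varepsilon>0$, there is a $\{0,1\}$-valued stationary process with complete connections whose filtration is not standard, and such that $\gamma_p=O(1/p)$ and*
$$\sum_{p<n}\gamma_p\le(4+\varepsilon)\log n+O(1),\qquad\sum_{p<n}\delta_p\le(2+\varepsilon)\log n+O(1).$$
*Consequently, $H(c)$ does not imply standardness for any $c<1/4$.*

These processes have square summable memory decay. By [9], each is the only stationary process with its kernel, and is isomorphic to a Bernoulli shift.

The idea that small biases, depending in a complicated way on the past, can destroy standardness comes from the nonstationary example of [5]. We use a stationary kernel chosen at random.

Let $\Phi$ be a Borel function of $(u_1,u_2,\dots)\in[0,1]^{\mathbb N}$ with values in $[1/4,3/4]$. Let $v_p$ be the supremum of $|\Phi(u)-\Phi(u')|$ over sequences with the same first $p$ terms. With independent uniform r.v.'s $U_k,U'_k$, put
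$$\Psi_p(u_1,\dots,u_p)=\mathbb E\big|\Phi(u_1,\dots,u_p,U_{p+1},\dots)-\Phi(u_1,\dots,u_p,U'_{p+1},\dots)\big|,$$
$$t_p=\mathbb E\Psi_p(U_1,\dots,U_p),\qquad\pi_n=\prod_{p<n}(1-t_p).$$

LEMMA 9. *Assume that $v_p=O(1/p)$ and $\sum_n\pi_n<\infty$. Assume also that, for some $B>1$ and all large $p$, $\Psi_p$ does not depend on the $u_k$ with $k\le p/B$. Then there is a $\{0,1\}$-valued stationary process with nonstandard filtration, such that $g(1|\cdot)$ takes values in the range of $\Phi$ and $\delta_p\le v_p$.*

PROOF. Attach an independent uniform r.v. $U_z$ to each nonempty binary word $z$, and set
$$g(1|x)=\Phi(U_{x[0;0]},U_{x[-1;0]},U_{x[-2;0]},\dots).$$
Every realization is a continuous positive kernel with $\delta_p\le v_p$. By compactness, it admits a stationary process. We claim that almost surely there is $C$ such that
$$S_n(x,y)\le C\pi_n\quad\text{for all }n\text{ and all }x,y\text{ with }x_0\ne y_0.\tag{6}$$

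The claim implies the lemma. Indeed, $\mu$ has no atoms, so two copies in a joining disagree at arbitrarily early times. Decomposing according to their last disagreement gives $s_K\le C\sum_{n\ge K}\pi_n\to0$, and (2) applies.

To prove (6), let $n$ be large and $r=\lfloor n/(5B)\rfloor$. By (3),
$$S_{n+1}(x,y)-(1-t_n)S_n(x,y)=\sum_{|u|=n-r}W_{x,y}(u)\,\Delta(x,y,u),\tag{7}$$
where
$$\Delta(x,y,u)=\sum_{|w|=r}W_{xu,yu}(w)\big(t_n-h(xuw,yuw)\big)\le1 .$$
Call the word $u$ *bad* if its last $4r$ letters form a word with a period $d\le r$. There are fewer than $2^{r+1}$ such endings. So the bad words have total weight at most $2^{r+1}(3/4)^{4r}=2(81/128)^r$ in (7).

Fix $x,y$ with $x_0\ne y_0$, and a word $u$ that is not bad. Call *fresh* the suffixes of length greater than $5r$ of the pasts $xuw$ and $yuw$, for $|w|=r$.

The weights $W_{xu,yu}(w)$ involve only suffixes of $xuw'$ and $yuw'$ with $|w'|<r$. None of these is fresh. Otherwise, let $d=r-|w'|$, and let $u'$ be the last $4r$ letters of $u$. Then $u'w'$ would be a suffix of some $u'w$ with $|w|=r$, and $u'$ would have period $d$.

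Condition on the r.v.'s attached to the words that are not fresh. The weights are then fixed. The r.v.'s $h(xuw,yuw)$ are independent, because different words $w$ use disjoint sets of fresh words. Each of them has conditional mean $t_n$. Indeed, $xuw$ and $yuw$ have the same suffixes up to length $n$ and different suffixes of every greater length, and $\Psi_n$ depends only on coordinates $k>n/B\ge5r$.

The squares of the weights add up to at most $(3/4)^r$. Hoeffding's inequality therefore gives
$$\mathbb P\big(\Delta(x,y,u)>(3/4)^{r/4}\big)\le\exp\big(-2(4/3)^{r/2}\big).$$
Let $m=\lceil(4/3)^{r/4}\rceil$. Apply this bound to all the triples $(x,y,u)$ as above in which $x$ and $y$ vanish outside their last $m$ letters. There are at most $4^m2^n$ of them, so the total probability is summable in $n$.

Replacing arbitrary pasts by such truncations changes each transition probability by at most $v_m$. Hence it changes $S_n$ by at most $2nv_m$. By (7) and the Borel–Cantelli lemma, almost surely, for all large $n$ and all $x,y$ with $x_0\ne y_0$,
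$$S_{n+1}(x,y)\le(1-t_n)S_n(x,y)+e_n,$$
where
$$e_n=(3/4)^{r/4}+2(81/128)^r+(4n+2)v_m .$$
The errors $e_n$ decay exponentially in $n$. On the other hand, $t_p\le\min(1/2,v_p)$, so $1/\pi_n$ grows at most polynomially. Dividing by $\pi_{n+1}$ and summing over $n$ proves (6). □

PROOF OF THEOREM 8. Fix $0<\eta<1/4$ and an integer $B$ with $(1+\eta)(1-1/B)>1$. Put $\lambda=2(1+\eta)\log B$ and
$$\Phi(u)=\frac12+\lambda\sum_{k\ge k_0}B^{-k}\,\mathbf 1(u_{B^k}\le1/2),$$
where $k_0$ is so large that $\Phi\le1/2+\eta$. Each $\Psi_p$ is constant. For $k\ge k_0$ and $B^{k-1}\le p<B^k$,
$$v_p=\frac{\lambda B^{-k}}{1-1/B},\qquad t_p\ge\frac{\lambda B^{-k}}2 .$$
The second bound follows by keeping only the $k$th term, using Jensen's inequality. Thus $v_p=O(1/p)$, and
$$\sum_{p<n}v_p=2(1+\eta)\log n+O(1),\qquad\sum_{p<n}t_p\ge(1+\eta)(1-1/B)\log n-O(1).$$
So $\sum\pi_n<\infty$, and Lemma 9 applies. The resulting process has $\delta_p\le v_p$ and $\gamma_p\le v_p/(1/2-\eta)$. A small $\eta$ gives the stated bounds. Finally, these bounds imply $H(c)$ as soon as $c(4+\varepsilon)<1$. □

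**5. A criterion in mean.** Let $Y,Y'$ be pasts with law $\mu$ that share their last $p$ letters and are conditionally independent given these letters. Define
$$\theta_p=\mathbb E\,h(Y,Y')=\frac12\sum_iD\big(g(i|Y)\,\big|\,Y[1-p;0]\big).$$
Let $\mu^+=\int P_x\,d\mu(x)$ be the law of the future. The next result needs neither positivity nor continuity of $g$.

THEOREM 10. *Assume that $\mathcal F^X_{-\infty}$ is trivial and that $P_x\ll\mu^+$ for $\mu$-a.e. $x$. If*
$$s:=\liminf_{n\to\infty}\frac1{\log n}\sum_{p<n}\theta_p<1,$$
*then $\mathcal F^X$ is standard.*

PROOF. Suppose that it is not. Let $f(x,z)$ be a jointly measurable density of $P_x$ with respect to $\mu^+$. Choose $0<\varepsilon<(1-s)/3$, then $b$ with $\iint f\,\mathbf 1(f>b)\,d\mu\,d\mu^+\le\varepsilon$, and then $M\ge\max(2,b/\varepsilon)$. Take $\mathbf x=(x^1,\dots,x^M)$ from Proposition 3, and write $f_j=f(x^j,z)$.

Given $\mathbf x$, draw a future $Z$ and two indices $I,J$ according to
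$$\mathbb P(Z\in dz,\ I=j,\ J=k\mid\mathbf x)=\frac{f_jf_k}{M\sum_lf_l}\,\mu^+(dz),$$
with $0/0=0$. Then $(x^I,Z)$ has the law of the past and future of $X$. Also, $I$ and $J$ are conditionally i.i.d. given $(\mathbf x,Z)$. Splitting according to whether $f_j>b$, we get
$$\mathbb P(I=J)\le\varepsilon+b/M\le2\varepsilon .$$

Let $h_p=h(x^IZ[1;p],x^JZ[1;p])$. Since $\sigma(\mathbf x,Z)$ contains $\sigma(Z[1;p])$, the monotonicity of (1) gives $\mathbb Eh_p\le\theta_p$. By Fatou's lemma and Markov's inequality,
$$\liminf_{n\to\infty}\frac1{\log n}\sum_{p<n}h_p<1\tag{8}$$
holds with probability at least $1-s$. So, with probability at least $1-s-3\varepsilon>0$, both (8) and $\tau(x^I,x^J)<\infty$ hold.

By Fubini's theorem, we can fix pasts $x,y$ with $\tau(x,y)<\infty$ and $P_x,P_y\ll\mu^+$, and a set $E$ of futures with $P_x(E)>0$, as follows. On $E$, both $f(x,z)$ and $f(y,z)$ are positive and finite, and (8) holds for $h_p=h(xz[1;p],yz[1;p])$. Put
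$$\xi_p=\Big(1-\frac{g(z_{p+1}|yz[1;p])}{g(z_{p+1}|xz[1;p])}\Big)^+ .$$
Then $S_n(x,y)=\int\prod_{p<n}(1-\xi_p)\,dP_x$. Under $P_x$, the conditional mean of $\xi_p\in[0,1]$ given $z[1;p]$ is $h_p$. Hence, for every $t>0$,
$$\exp\Big(t\sum_{p<n}\xi_p-(e^t-1)\sum_{p<n}h_p\Big)$$
is a positive supermartingale, and so it is a.s. bounded. Letting $t\to0$ along a sequence, we see that (8) holds a.s. on $E$ with $\xi_p$ in place of $h_p$.

Moreover, a.s. on $E$, the likelihood ratio $P_y(z[1;n])/P_x(z[1;n])$ converges to $f(y,z)/f(x,z)\in(0,\infty)$. So $\xi_p<1$ for all $p$, and $\xi_p\to0$. It follows that $\prod_{p<n}(1-\xi_p)\ge1/n$ infinitely often, a.s. on $E$. Thus $\tau(x,y)=\infty$, a contradiction. □

REMARK 11. The first two assumptions of Theorem 10 hold when $X$ has complete connections and $\gamma_p=O(1/p)$. The tail is trivial by Lemma 5. By (5), the relative entropy of $P_x$ with respect to $P_y$ is finite for all $x,y$, which gives $P_x\ll\mu^+$. On two letters $\theta_p\le\delta_p/2$, so Theorem 8 shows that the constant $1$ in Theorem 10 cannot be increased.

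**6. The threshold for memory decay of order $1/p$.** The bounds $v_p$ in the proof of Theorem 8 are constant on long intervals. When the bound is $c/p$, it shrinks at every step, and the threshold is larger.

Let $a=(a_s:s\ge0)$ be any measurable process with values in $[0,1]$. Set
$$u_t=\int_t^\infty e^{t-s}a_s\,ds,\qquad\mathcal A_t=\sigma\Big(\int_0^ra_s\,ds:r\le t\Big),$$
and define
$$k(T)=\sup_a\int_0^TD(u_t|\mathcal A_t)\,dt,\qquad\kappa=\limsup_{T\to\infty}\frac{k(T)}T,\qquad c_*=\frac2\kappa .$$

THEOREM 12.

(i) *If $X$ has complete connections and $\limsup p\gamma_p<c_*$, then $\mathcal F^X$ is standard. On two letters, $\limsup p\gamma_p\le c_*$ suffices.*

(ii) *For every $c>c_*$, there is a $\{0,1\}$-valued stationary process with complete connections and nonstandard filtration, such that $\gamma_p\le c/p$ for all $p\ge1$.*

(iii) *We have $4+\pi\le c_*<7.3$.*

PROOF. The function $D(u_0|\mathcal A_t)=e^{-t}D(u_t|\mathcal A_t)$ is nonincreasing in $t$ and bounded by $1$. Comparing a sum with an integral gives
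$$\Big|\sum_{p=1}^{n-1}D(u_0|\mathcal A_{\log p})-\int_0^{\log n}D(u_t|\mathcal A_t)\,dt\Big|\le1.\tag{9}$$

(i) Let $c>\limsup p\gamma_p$, and take $q\ge1$ such that $\gamma_p\le c/p$ for $p\ge q$. Fix $w\in A^q$, and let $[w]$ be the set of pasts ending with $w$. On each cylinder of length $p\ge q$ inside $[w]$, the oscillation of $g(i|\cdot)$ is at most $b_i(w)\gamma_p$, where $b_i(w)=\max_xg(i|xw)$. On two letters the two oscillations are equal, so in that case we replace both $b_i(w)$ by their minimum.

Work under $\mu(\cdot|[w])$, and let $G=g(i|\cdot)/(c\,b_i(w))$. The ranges of $G$ on the successive cylinders containing a given past are nested, and have diameters at most $1/p$. We can therefore enclose them, recursively, in nested intervals $[l_p,l_p+1/p]$, $p\ge q$, where $l_p$ depends only on the last $p$ letters. Put $a_s=0$ for $s\le\log q$, and
$$a_s=p(p-1)(l_p-l_{p-1})\in[0,1]\quad\text{for }\log(p-1)<s\le\log p,\quad p>q .$$
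Then $G=l_q+u_0$, and $\mathcal A_{\log p}$ is contained in the $\sigma$-field of the last $p$ letters. By the monotonicity of (1) and by (9),
$$\limsup_{n\to\infty}\frac1{\log n}\sum_{p<n}\theta_p\le\frac{c\kappa}2\sum_{w\in A^q}\mu([w])\sum_ib_i(w).$$
As $q\to\infty$, the double sum tends to $1$ in the general case. On two letters it tends to $2\int\min_ig(i|x)\,d\mu(x)$. This is less than $1$ unless $g=1/2$ a.s., in which case every $\theta_p$ vanishes. Let $c$ decrease to $\limsup p\gamma_p$, and apply Theorem 10 and Remark 11.

(ii) Fix $c'\in(c_*,c)$. Since $k$ is nondecreasing, we can find an integer $B\ge2$ and a process $a$ such that, with $T=\log B$,
$$\alpha:=\frac{c'}{2T}\Big(\int_0^TD(u_t|\mathcal A_t)\,dt-1\Big)>1 .$$
Let $\hat a$ be the concatenation of independent copies of $(a_s:s<T)$, and define $\hat u_t$ and $\hat{\mathcal A}_t$ from it. Discarding the later copies by Jensen's inequality, we get, for $j\ge0$ and $0\le t<T$,
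$$D(\hat u_{jT+t}|\hat{\mathcal A}_{jT+t})\ge D\Big(\int_t^Te^{t-s}a_s\,ds\,\Big|\,\mathcal A_t\Big)\ge D(u_t|\mathcal A_t)-e^{t-T}.\tag{10}$$

Generate the pieces of $\hat a$ on the intervals $[\log(p-1),\log p]$, $p\ge2$, one after the other from their conditional laws. Here a piece is identified with its primitive, which belongs to a compact metric space. The $p$th piece is then a Borel function of a uniform r.v. $U_p$ and of the earlier pieces of the same copy. Define
$$\Phi(U_1,U_2,\dots)=\frac12+\frac{c'}2\int_{j_0T}^\infty e^{-s}\hat a_s\,ds,$$
where $j_0$ is so large that $\Phi\le1/2+\eta$, for a given $\eta\in(0,1/4)$.

We have $v_p\le c'/(2p)$. For $B^j\le p<B^{j+1}$, the function $\Psi_p$ depends only on the coordinates in $(B^j,p]$. For $p\ge B^{j_0}$, we have $t_p=\frac{c'}2D(\hat u_0|\hat{\mathcal A}_{\log p})$. By (9) and (10),
$$\sum_{p<n}t_p\ge\alpha\log n-O(1).$$
So Lemma 9 applies. It gives a process with nonstandard filtration and $p\gamma_p\le c'/(1-2\eta)$, which is at most $c$ when $\eta$ is small.

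(iii) We first bound $\kappa$ from above. Let $c_0=4/(4+\pi)$, and consider the symmetric probability measure
$$\rho(dr)=c_0\Big(\frac{dr}{(1+r^2)^2}+\frac14\epsilon_{-1}(dr)+\frac14\epsilon_1(dr)\Big)$$
on $[-1,1]$, where $\epsilon_{\pm1}$ are Dirac masses. It satisfies
$$\int|y-r|(1+yr)\,\rho(dr)=c_0\qquad\text{for all }y\in[-1,1].\tag{11}$$
Indeed, the atoms contribute $c_0(1-y^2)/2$. The substitution $r=\tan\varphi$ shows that the density contributes $c_0(1+y^2)/2$.

Let $\nu_\pm(dr)=(1\pm r)\rho(dr)$. These are probability measures. By symmetry and (11), $\iint|r-r'|\,d\nu_\pm\,d\nu_\pm=c_0$. Put $\ell_\pm(y)=2\int|y-r|\,\nu_\pm(dr)-c_0$, so that (11) becomes
$$\frac{1+y}2\,\ell_+(y)+\frac{1-y}2\,\ell_-(y)=c_0 .$$
For every probability measure $\nu$ on $[-1,1]$, writing $F$ for distribution functions,
$$\int\ell_\pm\,d\nu-\iint|y-y'|\,d\nu\,d\nu=2\int(F_\nu-F_{\nu_\pm})^2\ge0.\tag{12}$$

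Given a process $a$, we may assume that $a_t$ is $\mathcal A_t$-measurable, by replacing it with the upper left derivative of its primitive. Put $y_t=2u_t-1$, so that $\dot y_t=y_t-(2a_t-1)$ for a.e. $t$. Applying (12) to the conditional law of $y_t$ given $\mathcal A_t$, we obtain, for a.e. $t$,
$$2D(u_t|\mathcal A_t)\le\mathbb E\big[a_t\ell_+(y_t)+(1-a_t)\ell_-(y_t)\big]=c_0-\tfrac12\,\mathbb E\big[\dot y_t\,(\ell_+-\ell_-)(y_t)\big].$$
The quantity in the last bracket is the time derivative of a fixed bounded function of $y_t$. Hence $2k(T)\le c_0T+O(1)$, which gives $c_*\ge4+\pi$.

To bound $\kappa$ from below, let $a$ be the stationary Markov process on $\{0,1\}$ that flips at rate $\lambda$. Let $u$ have the law of $u_0$ given $a_0=1$. Decomposing at the first flip shows that $u$ has the law of $1-Vu$, where $V$ is an independent $\mathrm{Beta}(\lambda,1)$ r.v. By contraction, this equation has a unique solution. By the product rule for Beta r.v.'s, that solution is $\mathrm{Beta}(\lambda+1,\lambda)$.

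Let $f$ be its density and $F$ its distribution function. We have $\mathbb E|u-u'|=4\operatorname{Cov}(u,F(u))$ for an independent copy $u'$, and $(r(1-r)f(r))'=-(2\lambda+1)(r-\mathbb Eu)f(r)$. By the Markov property, symmetry and an integration by parts,
$$D(u_t|\mathcal A_t)=\frac4{2\lambda+1}\int_0^1r(1-r)f(r)^2\,dr=\frac{4\,\mathrm B(2\lambda+2,2\lambda)}{(2\lambda+1)\,\mathrm B(\lambda+1,\lambda)^2}\qquad(t>0),$$
where $\mathrm B$ is the Beta function. For $\lambda=2/3$ this equals $0.2742\ldots$, which exceeds $2/7.3$. □

REMARK 13. Three questions are not settled here. We have no closed form for $c_*$. The case $\limsup p\gamma_p=c_*$ is decided only on two letters. Finally, our proofs go through (2), and do not show that the particular innovations used in [1] generate the process. On two letters, a product type extension is then supplied by [1], Theorem 10.
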